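\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal topological pumping in driven subwavelength Raman lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raman coupling $N$ internal atomic states in a closed cycle produces a lattice of period $a=\lambda/2N$.
Modulating the Raman detunings is known to pump atoms by up to two of these cells per cycle, within the tight binding and rotating wave approximations.
We determine all displacements that a weak resonant drive with $d+1$ equally spaced tones can produce in the continuum lattice.
They are the multiples $Ca$ with $|C|\le(N-1)d$ for $N\ge5$, and $|C|\le(N-2)d$ for $N=3,4$.
The bound holds at every lattice depth, and every allowed integer is attained at all depths outside a discrete set.
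A sinusoidal cycle ($d=2$) can therefore move the atoms by $2N-2$ cells when $N\ge5$.
We prove that the exact evolution, with all Bloch bands retained, converges to these values.
For the tight binding ladder with odd $N$ we allow any drive strength, and find that the optimum for sinusoidal cycles is $2N-2$ for $N\ge5$ and $3$ for $N=3$.
\end{abstract}

\maketitle

\section{Introduction}

A filled band in one dimension moves by a whole number of unit cells when its Hamiltonian is taken slowly around a loop~\cite{Thouless}.
The Rice--Mele (RM) chain~\cite{RM} is the standard example, and cold atoms have realized it~\cite{Lohse,Nakajima}.
Topology guarantees an integer, but does not say which integers a given set of controls can reach.
Here we answer this question for the subwavelength lattice formed by $N$ cyclically Raman-coupled states~\cite{Anderson,Li}, when only the Raman detunings are modulated.

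This pump was introduced by Burba, Ra\v{c}i\={u}nas, Spielman and Juzeli\={u}nas~\cite{Burba}.
They showed that an oscillating detuning links $s$ and $p$ orbitals a distance $a=\lambda/2N$ apart, where $\lambda$ is the laser wavelength.
After making the tight binding and rotating wave approximations they obtained two coupled RM chains, with sinusoidal cycles of Chern number $C=0,\pm1,2$.
They also pointed out that other detuning patterns give longer-range tunneling, which was later used to design many-body phases~\cite{Burba2}.
To our knowledge no larger displacement, and no limit on it, has been established for this pump.

Several related mechanisms are known.
Resonant $s$--$p$ driving pumps atoms in scalar lattices~\cite{Kang,Minguzzi}, laser phases pump them on a synthetic Hall cylinder~\cite{Fabre}, and driven quasicrystals offer large Chern numbers~\cite{Wan}.
In two-band tight binding models the hopping range limits the Chern number~\cite{Sticlet,Udagawa}, and sharp limits for an isotropic square-lattice family were recently obtained from the signature of a Hermitian form~\cite{Arriagada}.
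Those limits do not apply to a continuum lattice, where tunneling has no finite range.

Repeating a loop multiplies its Chern number, so a meaningful optimum must refer to the complexity of the drive.
We use its spectral width.
The drive consists of tones $\omega,\omega+\nu,\dots,\omega+d\nu$, with $\omega$ resonant with the $s$--$p$ transition and with arbitrary amplitudes and phases in each internal state.
Our main result is that the displacement $Ca$ per period $2\pi/\nu$ obeys
\begin{equation}
|C|\le c_Nd,\qquad
c_N=\begin{cases}N-2,&N=3,4,\\ N-1,&N\ge5,\end{cases}
\label{eq:main}
\end{equation}
at every lattice depth.
At all depths outside a discrete set, every integer allowed by Eq.~\eqref{eq:main} occurs.
These integers are the displacements of the exact continuum evolution in the limit of weak and slow driving.
Sinusoidal cycles have $d=2$, so five internal states already give eight cells per cycle, compared with two in Ref.~\cite{Burba}.

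Sections~\ref{sec:H} and~\ref{sec:Bloch} set up the Hamiltonian and derive a sum rule for its interband matrix elements.
Section~\ref{sec:pump} expresses the displacement through the zeros of $2N$ polynomials.
The bound is proved in Sec.~\ref{sec:bounds}, and the drives that attain it are constructed in Sec.~\ref{sec:schemes}.
Section~\ref{sec:ladder} treats the tight binding ladder at arbitrary drive strength, and Sec.~\ref{sec:end} concludes.

\section{Hamiltonian}\label{sec:H}

\subsection{Physical geometry}

We use the model of Ref.~\cite{Burba}, with $N\ge3$ states $|j\rangle=|j+N\rangle$ and equal Raman couplings $\Omega$.
With $\hbar=1$, momenta in units of $2k_{\rm R}=4\pi/\lambda$ and energies in units of four recoil energies $E_{\rm R}$, it reads
\begin{align}
\hat H={}&-\partial_x^2-g\sum_{j=0}^{N-1}\left(e^{-\ii x}|j\rangle\langle j+1|+{\rm H.c.}\right)\nonumber\\
&+\sum_{j=0}^{N-1}\delta_j(t)|j\rangle\langle j|.
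\label{eq:H}
\end{align}
Here $g=\Omega/4E_{\rm R}>0$ sets the lattice depth, and $a=2\pi/N$.

\subsection{Multi-tone detuning}

The detunings are
\begin{equation}
\delta_j(t)=\varepsilon\,b_j(z)e^{-\ii\omega t}+{\rm c.c.},\qquad
b_j(z)=\sum_{r=0}^{d}b_{j,r}z^r,
\label{eq:drive}
\end{equation}
where $z=e^{-\ii\tau}$, $\tau=\nu t$ and $d\ge1$.
The complex coefficients $b_{j,r}$ are arbitrary, and the pump period is $T=2\pi/\nu$.
For $d=2$, absorbing one factor of $z$ into the carrier leaves a general envelope built from $1$, $\cos\tau$ and $\sin\tau$.
The modulated interband tunnelings of Ref.~\cite{Burba} are of this type, with only the patterns $b_j\propto e^{\pm2\pi\ii j/N}$ present.

\section{Symmetries and Bloch states}\label{sec:Bloch}

\subsection{Momentum chain}

The Raman term shifts the momentum and the internal label together.
The plane waves with momentum $q=k+m$ and internal state $|m\rangle$, $m\in\mathbb Z$, therefore span an invariant subspace.
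The crystal momentum $k$ is defined modulo $N=2\pi/a$.
In this subspace $H=H_0+\delta$, where $\delta$ multiplies the $m$th amplitude by $\delta_m(t)$ and
\begin{equation}
(H_0f)(q)=q^2f(q)-g\left[f(q+1)+f(q-1)\right].
\label{eq:H0}
\end{equation}

This is the Mathieu operator in momentum space, and we use the following standard facts~\cite{RS,Teschl,Kato}.
Its eigenvalues $E_0<E_1<\dots$ are simple, and analytic in $k$ and $g>0$.
They are even in $k$ and have period one.
For $0<k<1/2$ one has $\partial_kE_0>0>\partial_kE_1$.
The normalized real eigenvectors $f_\alpha$ decay faster than any power of $q$.
The $s$-band vector $f_0$ is positive, and the $p$-band vector $f_1$ changes sign exactly once along the chain.
We take this change to be from negative to positive.

Let $\Gamma=f_0f_1$ and $W(q)=f_0(q)f_1(q+1)-f_0(q+1)f_1(q)$.
The two eigenvalue equations give
\begin{equation}
(E_1-E_0)\,\Gamma(q)=g\left[W(q-1)-W(q)\right].
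\label{eq:W}
\end{equation}
Summing this along the chain and using orthogonality shows that $W>0$.
Our sign convention is therefore continuous in $k$, so $f_0$ and $f_1$ are smooth functions of $q$.
Reflection of the chain makes $f_0$ even and $f_1$ odd.

\subsection{Interband matrix elements}

A detuning pattern $b_m=b_{m+N}$ has the $s$--$p$ matrix element
\begin{equation}
M_b(k)=\sum_m b_m\Gamma(k+m).
\end{equation}
We write $M_l$ for the harmonic $b_m=e^{\ii\theta_lm}$, with $\theta_l=2\pi l/N$ and $l$ taken modulo $N$.
Orthogonality gives $M_0=0$.
Since $\Gamma$ is real and odd, $M_{-l}=M_l^*$ and
\begin{equation}
M_l(k+1)=e^{-\ii\theta_l}M_l(k),\quad M_l(-k)=-M_l(k)^*.
\label{eq:sym}
\end{equation}
In particular $|M_l|$ is even about $k=1/2$.

Now fix $0<\eta<1/2$ and consider the momenta
\begin{equation}
k_j^\pm=j+\tfrac12\pm\eta,\qquad j=0,\dots,N-1.
\end{equation}
Any two patterns $b$ and $b'$ satisfy the sum rule
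\begin{equation}
\sum_jM_b(k_j^+)M_{b'}(k_j^+)^*=\sum_jM_b(k_j^-)M_{b'}(k_j^-)^*.
\label{eq:sum}
\end{equation}
Indeed, with $b_m=\sum_l\hat b_le^{\ii\theta_lm}$, Parseval's identity makes each side equal to $N\sum_l\hat b_l\hat b_l'^*|M_l(1/2+\eta)|^2$.

\section{Adiabatic pumping}\label{sec:pump}

\subsection{Resonant two-band Hamiltonian}

Let $\omega$ lie strictly inside the range of $E_1(k)-E_0(k)$.
For a unique $\eta$, the function $\Delta(k)=E_1-E_0-\omega$ then vanishes exactly at the points $k_j^\pm$.
Its slope is positive at $k_j^+$ and negative at $k_j^-$.
In the basis $\Phi=(f_0,e^{-\ii\omega t}f_1)$, the resonant part of the Hamiltonian is
\begin{equation}
h(k,\tau)=\begin{pmatrix}E_0&\varepsilon M^*\\ \varepsilon M&E_1-\omega\end{pmatrix},
\qquad M=M_{b(z)}(k).
\label{eq:h}
\end{equation}
The couplings at resonance,
\begin{equation}
P_j^\pm(z)=M_{b(z)}(k_j^\pm),
\end{equation}
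are polynomials of degree at most $d$.
The gap of $h$ is open exactly when none of them vanishes on $|z|=1$, which we always assume.
Let $w_j^\pm$ be the number of zeros of $P_j^\pm$ in $|z|<1$.

\subsection{Chern number and Zak phase}

Choose the lower eigenvector $u(k,\tau)$ of $h$ to be smooth and periodic in $k$.
The Zak phase $\gamma(\tau)=\int_0^N\langle u|\ii\partial_ku\rangle\,dk$ defines the Chern number by $\gamma(2\pi)-\gamma(0)=2\pi C$.

On intervals where $\Delta\ge0$ there is a local gauge with positive first component, and where $\Delta\le0$ one with positive second component.
Both are periodic in $\tau$.
At resonance they equal $(1,-e^{\ii\varphi})/\sqrt2$ and $(-e^{-\ii\varphi},1)/\sqrt2$, with $\varphi=\arg M$.
Matching them shows that $\gamma$ equals a $\tau$-periodic term plus $\sum_j[\varphi(k_j^-)-\varphi(k_j^+)]$.
During a cycle $z$ runs clockwise around the unit circle, so $\varphi(k_j^\pm)$ changes by $-2\pi w_j^\pm$.
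Hence
\begin{equation}
C=\sum_{j=0}^{N-1}\left(w_j^+-w_j^-\right).
\label{eq:C}
\end{equation}
This is an instance of the reduction of topological invariants to band inversion surfaces~\cite{Zhang}.
For small $\varepsilon$, a further diagonal term of order $\varepsilon$ in $h$ cannot close the gap.
A weak static detuning, or a slow modulation of it, therefore leaves $C$ unchanged.

\subsection{Displacement in the full evolution}

Equation~\eqref{eq:h} omits all higher bands and all counter-rotating terms.
To control them we need only exclude further one-photon resonances:
\begin{equation}
\begin{gathered}
E_\alpha-E_0\ne\omega,\qquad E_\alpha-E_1\ne\omega\\
\text{for all }\alpha\ge2\text{ and all $k$ with }\Delta(k)\le0.
\end{gathered}
\label{eq:NR}
\end{equation}
Multiphoton resonances are allowed.

Let $\psi(k,t)$ solve the Schr\"odinger equation for $H_0+\delta$, starting in the lower dressed band, $\psi(k,0)=\Phi u(k,0)$.
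An overline will denote the average over $k$.
The quantity $X=\overline{\langle\psi|\ii\partial_k\psi\rangle}$ is the center of the corresponding Wannier state, and its change is the displacement per atom of the filled band.

Appendix~\ref{app:dyn} proves the following estimate.
For fixed $g$, $\omega$ and $b$ obeying Eq.~\eqref{eq:NR}, all sufficiently small $\varepsilon$, and $0<\nu\le\varepsilon$,
\begin{equation}
|X(T)-X(0)-Ca|\le{\rm const}\left[\sqrt{\frac{\nu}{\varepsilon}}+\frac{\varepsilon^{9/2}}{\nu^{7/2}}\right].
\label{eq:err}
\end{equation}
The choice $\nu=\varepsilon^{5/4}$ makes the error $O(\varepsilon^{1/8})$.
Thus Eq.~\eqref{eq:C} gives the limiting displacement for the continuum Hamiltonian~\eqref{eq:H}.

\section{Upper bounds}\label{sec:bounds}

\subsection{Counting zeros with Hermitian matrices}

We recall the construction of Schur and Cohn~\cite{Schur,Cohn}.
For a polynomial $P$ of degree at most $d$, let $P^\#(z)=z^dP(1/z^*)^*$.
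A Hermitian $d\times d$ matrix $S[P]$ is defined by
\begin{equation}
\frac{P^\#(z)P^\#(\zeta)^*-P(z)P(\zeta)^*}{1-z\zeta^*}=\sum_{r,r'=0}^{d-1}S_{rr'}z^r\zeta^{*r'}.
\label{eq:SC}
\end{equation}
Each entry is a fixed linear combination of products $P_rP_{r'}^*$ of the coefficients of $P$.

Write $P=\prod_{i=1}^d(y_i+y_i'z)$, allowing $y_i'=0$.
Passing from $P^\#$ to $P$ one factor at a time turns the left side of Eq.~\eqref{eq:SC} into
\[
\sum_{i=1}^d\left(|y_i'|^2-|y_i|^2\right)G_i(z)G_i(\zeta)^*,
\]
where the $G_i$ are polynomials of degree less than $d$.
Thus $S$ is a sum of $d$ terms of rank at most one.
A term is positive for a zero inside the unit circle, vanishes for a zero on it, and is negative otherwise.

Two facts follow.
The nullity of $S$ is at least the number of zeros on the circle.
If $\det S\neq0$, the number of positive eigenvalues equals the number of zeros inside.
Since $S[z^d]$ is the identity, $\det S\ne0$ for generic $P$.

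Each map $b\mapsto M_b(k_j^\pm)$ is nonzero, because the gap is open.
A small change of the drive therefore makes all the $S[P_j^\pm]$ invertible, without changing any $w_j^\pm$.
We assume this has been done.

\subsection{Any number of internal states}

Applying the sum rule~\eqref{eq:sum} to each pair of tones gives
\begin{equation}
\sum_jS[P_j^+]=\sum_jS[P_j^-].
\label{eq:SS}
\end{equation}
The positive eigenspace of $S[P_j^+]$ has codimension $d-w_j^+$, and the negative eigenspace of $S[P_j^-]$ has codimension $w_j^-$.
These $2N$ codimensions add up to $Nd-C$.

If $Nd-C<d$, some nonzero vector lies in all $2N$ subspaces.
Its expectation value is positive on the left of Eq.~\eqref{eq:SS} and negative on the right, which is impossible.
Exchanging the two families treats negative $C$, and we conclude that
\begin{equation}
|C|\le(N-1)d.
\end{equation}

\subsection{Three and four internal states}

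For $N=3$ and $4$ the few available harmonics impose a stronger restriction.
Define
\[
F(\phi,z)=|M_1|\left[\hat b_1(z)e^{\ii\phi}+\hat b_{-1}(z)e^{-\ii\phi}\right]+|M_2|\hat b_2(z),
\]
with the moduli evaluated at $k_0^\pm$, where they agree.
The last term is included only for $N=4$.

For $N=3$, Eq.~\eqref{eq:sym} gives $P_j^\pm=F(\phi_\pm-2\pi j/3,z)$ for some angles $\phi_\pm$.
The matrix $S[F]$ has period $\pi$ in $\phi$, and each family is equally spaced over this period.
The determinant is a trigonometric polynomial of degree at most $d$ in $2\phi$, so it has at most $2d$ zeros per period.

For $N=4$, $M_2$ is real, and up to an irrelevant sign $P_j^\pm=F(\phi_\pm+\pi j/2,z)$.
The period is now $2\pi$.
The determinant has degree at most $2d$ in $\phi$, and at most $4d$ zeros per period.

In both cases the two families of angles either coincide, giving $C=0$, or alternate around the circle.
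If they alternate, Eq.~\eqref{eq:C} shows that the number of positive eigenvalues of $S[F]$ has total variation at least $2|C|$ over a period.
Each jump of this number is at most the nullity at that angle, which is at most the order of the zero of the determinant.
Hence $|C|\le d$ for $N=3$ and $|C|\le2d$ for $N=4$.
This completes the proof of the bound~\eqref{eq:main}.

\section{Modulation schemes}\label{sec:schemes}

\subsection{Couplings near the band edge}

To attain the bound we tune $\omega$ slightly above the $s$--$p$ gap, so that $\eta$ is small.
The resonances then come in close pairs around the points $j+1/2$, which we call sites.

Suppose that $M_l(1/2)\ne0$ for all $l\ne0$.
By Eq.~\eqref{eq:sym} the values $x_j=M_b(j+1/2)$ can then be prescribed freely, subject only to $\sum_jx_j=0$.
Since $|M_l|$ is even about $1/2$, we have $\partial_kM_l=\ii\kappa_lM_l$ there, with real $\kappa_l=-\kappa_{-l}$.
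The slopes are therefore fixed by the values:
\begin{equation}
\begin{gathered}
\partial_kM_b(j+\tfrac12)=\sum_{i=0}^{N-1}D_{j-i}x_i=\sum_{i=1}^{N-1}K_{ji}x_i,\\
D_n=\frac1N\sum_{l\ne0}\kappa_l\sin n\theta_l,\qquad K_{ji}=D_{j-i}-D_j.
\end{gathered}
\label{eq:D}
\end{equation}
We shall also need the combination
\begin{align}
\Xi&=K_{12}K_{23}K_{31}+K_{13}K_{21}K_{32}\nonumber\\
&=(D_1+D_2)\bigl[2D_1(D_2-D_3)\nonumber\\
&\qquad\qquad\qquad-(D_1-D_2)(D_1-D_3)\bigr].
\label{eq:Xi}
\end{align}

Call a depth $g$ \emph{regular} if
\begin{enumerate}
\item[(i)] $M_l(1/2)\ne0$ for $l\ne0$;
\item[(ii)] $D_n\ne D_1$ for $2\le n\le N-1$;
\item[(iii)] $\Xi\ne0$, in the case $N\ge5$;
\item[(iv)] $E_\alpha-E_1\ne E_1-E_0$ at $k=1/2$ for $\alpha\ge2$.
\end{enumerate}
Appendix~\ref{app:reg} shows that only finitely many depths in any bounded interval fail to be regular.
Condition (iv), together with $E_2>E_1$, implies Eq.~\eqref{eq:NR} for small $\eta$.
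We now fix a regular depth.

\subsection{Two-tone scheme}

Take $b=A+Bz$ and set $Q(k)=|M_B(k)|^2-|M_A(k)|^2$.
Then $w_j^\pm=1$ if $Q(k_j^\pm)>0$, and $w_j^\pm=0$ if $Q(k_j^\pm)<0$.
We call site $j$ \emph{active} if $Q=0$ and $\partial_kQ>0$ at $j+1/2$, and \emph{idle} if $Q\ne0$ there.
For small $\eta$, an active site contributes one to Eq.~\eqref{eq:C} and an idle site contributes nothing.

Let $x^A$ and $x^B$ be the site values for the two tones.
Their entries $1,\dots,N-1$ are free.
At a site $j\ge1$ with $|x_j^A|=|x_j^B|$, Eq.~\eqref{eq:D} gives
\begin{equation}
\partial_kQ=2\re\sum_{i\ne0,j}K_{ji}\left(x_j^{B*}x_i^B-x_j^{A*}x_i^A\right).
\label{eq:slope}
\end{equation}
We start with a few nonzero entries and add the others one at a time.

\emph{First sites, $N\ge5$.}
Set $x_j^{A,B}=\exp(\ii\varphi_j^{A,B})$ for $j=1,2,3$, and set the remaining free entries to zero.
The three slopes~\eqref{eq:slope} are linear in the three numbers
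\[
Y_{ij}=\cos(\varphi_i^B-\varphi_j^B)-\cos(\varphi_i^A-\varphi_j^A).
\]
The determinant of this linear map is $-8\Xi\ne0$.
Some vector $Y\neq0$ therefore makes all three slopes positive.

A positive multiple of any such $Y$ can be realized by phases.
To see this, consider the real positive semidefinite $3\times3$ matrices with unit diagonal.
They form a compact convex set with the identity in its interior.
The line through the identity in the direction $Y$ meets the boundary at two singular matrices.
Each is the Gram matrix of three unit vectors in a plane, so its entries are cosines of phase differences.
Their difference is a positive multiple of $Y$.
Sites $1$, $2$ and $3$ can thus be made active.

\emph{First site, $N=3,4$.}
Set $x_1^A=1$ and $x_1^B=2$, with the remaining free entries zero.
Site $1$ is then idle.

\emph{Adding a site.}
Suppose entries $1,\dots,n$ have been chosen and are nonzero, with $n<N-1$.
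Put
\[
\Sigma^{A,B}=\sum_{i=1}^nK_{n+1,i}\,x_i^{A,B}.
\]
By (ii), $K_{n+1,n}=D_1-D_{n+1}\ne0$.
Multiplying $x_n^A$ and $x_n^B$ by a common real factor close to one therefore ensures $\Sigma^B\ne0$.
Now choose
\[
x_{n+1}^B=\rho\,e^{\ii\arg\Sigma^B},\qquad x_{n+1}^A=-\rho\,e^{\ii\arg\Sigma^A},
\]
with any phase if $\Sigma^A=0$.
The new slope is $2\rho(|\Sigma^A|+|\Sigma^B|)>0$, so site $n+1$ is active.
For small $\rho>0$ the earlier sites keep their status: their equalities are preserved and their inequalities are strict.

\emph{Site $0$.}
When all entries have been chosen, $|x_0^B|^2=|\sum_{i\ge1}x_i^B|^2$ is a nonconstant analytic function of the phases of $x^B$.
A small change of these phases makes site $0$ idle without changing the status of the others.

We now have exactly $c_N$ active sites, and all other sites are idle.
The two-tone drive has $C=c_N$ for every sufficiently small $\eta$.

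\subsection{All allowed displacements}

The drive $b=A+Bz^d$ has $C=c_Nd$.
To obtain the smaller values we first perturb it within polynomials of degree $d$.

For small $\eta$ the elements $M_1$ and $M_2$ are nonzero at $k_0^\pm$.
By Eq.~\eqref{eq:sym}, any two polynomials $P_j^+$ and $P_{j'}^+$ with $j\ne j'$ can then be varied independently, and likewise for the $-$ family.
After a small generic perturbation, the zeros within each family are therefore nonzero and have distinct moduli.

Now replace $b(z)$ by $b(\rho z)$ and lower $\rho$ from one toward zero.
At each critical $\rho$ at most one zero from each family leaves the unit disk.
The two families enter Eq.~\eqref{eq:C} with opposite signs, so $C$ changes by at most one.
For small $\rho$ no zeros remain inside and $C=0$.
Every integer from $0$ to $c_Nd$ has therefore occurred with an open gap.

Finally, $b(z)\to z^db(1/z)$ sends $w_j^\pm$ to $d-w_j^\pm$ and reverses $C$.
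Every integer allowed by Eq.~\eqref{eq:main} is thus attained, by a drive to which Eq.~\eqref{eq:err} applies.

\section{Tight binding ladder}\label{sec:ladder}

A drive that is strong compared with the bandwidths, or a strongly modulated carrier frequency, can move the resonances during the cycle.
We treat these cases in the two-band ladder, for odd $N=2L+1$.
Keeping the shortest tunneling range of each detuning harmonic gives
\begin{equation}
M(k,z)=\sum_{0<|l|\le L}J_l(z)e^{-\ii lka},
\label{eq:ladder}
\end{equation}
with arbitrary polynomials $J_l$ of degree at most $d$.
The diagonal splitting $\Delta(k,\tau)$ may now be any smooth periodic function that keeps the gap open.

We use the vortex formula of Ref.~\cite{Sticlet}.
If the zeros of $M$ on the $(k,\tau)$ torus are nondegenerate, with Jacobian signs $\sigma_i$, then
\begin{equation}
|C|=\frac12\Bigl|\sum_i\sigma_i\,{\rm sgn}\,\Delta(k_i,\tau_i)\Bigr|.
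\label{eq:vortex}
\end{equation}

\subsection{Five or more internal states}

Add to $M$ a small generic polynomial in $z$ of degree $d$.
This preserves $C$, makes the zeros nondegenerate by Sard's theorem, and ensures that $\det S[M(k,\cdot)]$ is not identically zero.
The determinant is a trigonometric polynomial of degree at most $2Ld$ in $ka$.
The nullity bound of Sec.~\ref{sec:bounds} then allows at most $4Ld$ zeros of $M$.
Equation~\eqref{eq:vortex} gives $|C|\le(N-1)d$, whatever $\Delta$ is.

To attain this value take $\Delta=\Delta_0+J'\cos Nka$, where $J'>0$ describes the natural tunneling.
Section~\ref{sec:schemes} applies with $\kappa_l=-\theta_l$ for $|l|\le L$, which gives
\[
D_n=(-1)^nd_n,\qquad d_n=\frac{\pi}{N\sin(\pi n/N)},
\]
for $1\le n\le N-1$.
Condition (ii) holds because $d_1>d_n$ for $2\le n\le N-2$ and $D_{N-1}=-D_1$.
For $N\ge5$, Eq.~\eqref{eq:Xi} becomes
\[
\Xi=(d_1-d_2)\left[2d_1(d_2+d_3)+(d_1+d_2)(d_1-d_3)\right]>0.
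\]
The optimum of the ladder for odd $N\ge5$ is therefore exactly $(N-1)d$.
Neither a stronger drive nor any modulation of the diagonal terms improves on it.

\subsection{Three internal states}

For $N=3$, Eq.~\eqref{eq:ladder} describes the coupled RM chains of Ref.~\cite{Burba}.
Here modulating the diagonal terms does help.
With $E>0$, $J\ne0$ and $|J'|<E/2$, consider the sinusoidal cycle
\begin{align}
M&=J(\cos\tau\cos ka+\ii\sin\tau\sin ka),\nonumber\\
\Delta&=E\left[\tfrac12-\cos\tau+(1-\cos\tau)\sin ka\right]+J'\cos3ka.\nonumber
\end{align}
In the notation of Ref.~\cite{Burba}, this modulates $J_{\pm1}$, $\tilde\epsilon$ and $J_0$ together.

Four zeros of $M$ lie at $\tau=\pm\pi/2$, $ka=0,\pi$, and have $\sigma=1$ and $\Delta>0$.
The other four lie at $\tau=0,\pi$, $ka=\pm\pi/2$, and have $\sigma=-1$.
There $\Delta/E$ equals $-1/2$ three times and $7/2$ once.
Equation~\eqref{eq:vortex} gives $|C|=3$.

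No sinusoidal cycle of this ladder does better.
After a small perturbation of $J_{\pm1}$, the function $|J_1|^2-|J_{-1}|^2$ has only simple zeros $\tau_i$, and it has at most four.
Each gives two zeros of $M$, separated by $\pi$ in $ka$, with a common Jacobian sign that alternates with $i$.
For $|C|=4$, the average of $\Delta$ over each pair would have to alternate in sign at four successive times.
Tunneling over one or three cells cancels in this average.
What remains is the sinusoidal on-site splitting, which changes sign at most twice.

\section{Conclusion and outlook}\label{sec:end}

We have classified the pumps produced by weak resonant multi-tone detunings in the continuum Raman lattice.
A single sum rule bounds the displacement for $N\ge5$, and a two-tone drive saturates it.
Equivalently, a drive of spectral width $d\nu$ gives a pumping speed of at most $c_Na\,d\nu/2\pi$, however many tones it contains.
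For sinusoidal cycles the optimum is two cells for $N=3$, four for $N=4$, and $2N-2$ for $N\ge5$.
In the tight binding ladder, modulating the diagonal terms raises the first value to three and cannot improve the last for odd $N$.

Some questions remain.
Our construction maximizes the displacement and makes no attempt to maximize the gap, which may be small.
We have assumed that the dressed band is already loaded, and the exponents in Eq.~\eqref{eq:err} are not optimized.
We have not determined whether any irregular depths actually exist.
The optimum for strong drives in the continuum is also open.

\appendix

\section{Regular depths}\label{app:reg}

We first verify conditions (i)--(iv) for small $g$.
Equation~\eqref{eq:W} gives
\begin{equation}
M_l=\frac{g\,(e^{\ii\theta_l}-1)}{E_1-E_0}\sum_me^{\ii\theta_lm}W(k+m).
\label{eq:MW}
\end{equation}
The number $W(q)$ is the amplitude of the pair $(q,q+1)$ in the two-fermion ground state of $H_0$.
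Near $k=1/2$ and $g=0$ the two lowest levels are separated from the rest.
This ground state is therefore jointly analytic in $k$ and $g$, and reduces to the pair $(k-1,k)$ at $g=0$.

Moving the pair by one site takes two hops, and exclusion leaves only one order for them.
Moving it farther takes at least four.
Second-order perturbation theory gives
\begin{align*}
\frac{W(k)}{W(k-1)}&=\frac{g^2}{4k(2k+1)}+O(g^4),\\
\frac{W(k-2)}{W(k-1)}&=\frac{g^2}{4(1-k)(3-2k)}+O(g^4).
\end{align*}
Odd orders are absent, since multiplying the amplitudes by $(-1)^m$ reverses $g$ and leaves these ratios unchanged.
The remaining terms in the sum in Eq.~\eqref{eq:MW} total $O(g^4)$, as does their $k$ derivative.

The term $m=-1$ dominates, which proves (i).
At $k=1/2$ the two ratios have slopes $-3g^2/4$ and $+3g^2/4$ to leading order, so
\[
\kappa_l=\partial_k\arg M_l=-\tfrac32g^2\sin\theta_l+O(g^4).
\]
It follows that $D_1=-D_{N-1}=-3g^2/4+O(g^4)$, while $D_n=O(g^4)$ for $2\le n\le N-2$.
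This proves (ii).
For $N\ge5$ it gives $\Xi=-D_1^3+O(g^8)$, proving (iii).
Condition (iv) holds because $E_1-E_0\to0$ and $E_2-E_1\to2$ at $k=1/2$.

After multiplication by a power of $\prod_{l\neq0}|M_l(1/2)|^2$ to clear denominators, each condition requires an analytic function of $g>0$ to be nonzero.
None of these functions vanishes for small $g$, so each has finitely many zeros in a bounded interval.
The levels differ from their free values by at most $2g$, so only finitely many $\alpha$ can violate (iv) in such an interval.
The set of irregular depths is therefore discrete.

\section{Error in the displacement}\label{app:dyn}

We combine a first-order elimination of nonresonant terms with the usual first correction to adiabatic following~\cite{Berry}.
The main point is that the error in the state is multiplied by the long time $T$ only at second order.
The symbol $\lesssim$ hides constants independent of $\varepsilon$, $\nu$, $k$ and $t\in[0,T]$.
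All vectors below, and their $k$ derivatives, decay faster than any power of $q$.
The evolution preserves this property because $H$ is tridiagonal with bounded hopping.

\subsection{Approximate solution}

Put $s=\varepsilon+|\Delta(k)|$ and $\mu=1+\varepsilon/s^2$.
The zeros of $\Delta$ are simple, so
\[
\overline{\mu}\lesssim1,\qquad\overline{s^{-1}}\lesssim\ln(1/\varepsilon),\qquad\overline{s^{-4}}\lesssim\varepsilon^{-3}.
\]
Since $M\ne0$ at resonance, the gap $G=(\Delta^2+4\varepsilon^2|M|^2)^{1/2}$ of $h$ is comparable to $s$.
Differentiating the explicit projector $\Pi=|u\rangle\langle u|$ gives
\[
\|\partial_\tau^n\Pi\|\lesssim\varepsilon/s\quad(n\ge1),\qquad
\|\partial_k\partial_\tau^n\Pi\|\lesssim\varepsilon/s^2\quad(n\ge0).
\]

At $\tau=0$ we transport $u$ in parallel along $k$, and spread the resulting phase uniformly to make it periodic.
We then transport in parallel along $\tau$, so that $\partial_\tau u=(\partial_\tau\Pi)u$.
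Gronwall's inequality gives $\|\partial_ku\|\lesssim\mu$.

Let $\mathcal E$ be the lower eigenvalue of $h$, and set $v=u+\ii\nu\,\partial_\tau u/G$.
Then
\begin{equation}
(h-\mathcal E-\ii\nu\partial_\tau)v=\nu^2\partial_\tau(\partial_\tau u/G).
\label{eq:adi}
\end{equation}
The right side has norm $\lesssim\nu^2\varepsilon/s^2$, and a $k$ derivative costs at most a factor $1/s$.

Next write $R(E)=(E-H_0)^{-1}$, and let $R_\alpha$ be this resolvent with the band $\alpha$ projected out.
Choose a smooth periodic cutoff $\chi(k)$ that equals one near $\{\Delta\le0\}$ and is supported where $E_\alpha-E_1\ne\omega$ for all $\alpha\ge2$.
Regarding $b$ as a diagonal operator, define $Z=(Z_0,Z_1)$ by
\begin{align*}
Z_0&=e^{-\ii\omega t}R_1(E_0+\omega)bf_0+e^{\ii\omega t}R(E_0-\omega)b^*f_0,\\
Z_1&=\chi e^{-2\ii\omega t}R(E_1+\omega)bf_1+R_0(E_1-\omega)b^*f_1.
\end{align*}
All denominators are bounded away from zero.
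This follows from Eq.~\eqref{eq:NR}, since $E_\alpha-E_0>\omega$ holds automatically for $\alpha\geq2$ where $\Delta>0$.

With $h_0={\rm diag}(E_0,E_1-\omega)$, substitution gives
\begin{align*}
(H-\ii\partial_t)(\Phi+\varepsilon Z)v&=(\Phi+\varepsilon Z)(h-\ii\partial_t)v+\Lambda v,\\
\Lambda&=\varepsilon\,\delta Z-\ii\varepsilon\nu\,\partial_\tau Z-\varepsilon Z(h-h_0)\\
&\quad+\varepsilon(1-\chi)e^{-2\ii\omega t}\,(0,bf_1).
\end{align*}
The first three terms of $\Lambda$ are $O(\varepsilon^2)$.
The last also contributes $O(\varepsilon^2)$ to $\Lambda v$, because the $p$ component of $v$ is $O(\varepsilon)$ wherever $\chi\ne1$.

Our approximate solution is
\[
\tilde\psi=e^{-\ii\Theta}\Psi,\qquad\Psi=(\Phi+\varepsilon Z)v,\qquad\Theta=\int_0^t\mathcal E\,dt'.
\]
We have $|\partial_k\Theta|\lesssim T$ and $1/s\lesssim T$.
By Eq.~\eqref{eq:adi}, the residual $r=(H-\ii\partial_t)\tilde\psi$ therefore obeys
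\begin{equation}
T\|r\|+T\|H_0r\|+\|\partial_kr\|\lesssim y(k)\equiv\frac{\varepsilon^2}{\nu}+\frac{\nu\varepsilon}{s^2}.
\label{eq:res}
\end{equation}

\subsection{Error in the state}

The difference $\xi=\psi-\tilde\psi$ satisfies $\ii\partial_t\xi=H\xi+r$.
Initially $\|\xi\|+\|H_0\xi\|\lesssim y$, so unitarity gives $\|\xi\|\lesssim y$ throughout the cycle.

The commutator $[H_0,\delta]$ involves only the hopping term and has norm $\lesssim\varepsilon$.
Applying the same argument to $H_0\xi$ gives $\|H_0\xi\|\lesssim\varepsilon Ty$.
Since $\|q\xi\|^2\le\|\xi\|\,\|q^2\xi\|$, we obtain
\begin{equation}
|\langle\xi|q\xi\rangle|\lesssim(\varepsilon T)^{1/2}y^2.
\label{eq:vel}
\end{equation}
We also note that
\begin{equation}
\max_k y\lesssim\frac{\varepsilon^2}{\nu}+\frac{\nu}{\varepsilon},\qquad
T\,\overline{y^2}\lesssim\frac{\varepsilon^4}{\nu^3}+\frac{\nu}{\varepsilon}.
\label{eq:y}
\end{equation}
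The first estimate shows that the atoms remain in the dressed band whenever the bound in Eq.~\eqref{eq:err} tends to zero.

\subsection{Error in the position}

Write $X[f]=\overline{\langle f|\ii\partial_kf\rangle}$.
Expanding $\psi=\tilde\psi+\xi$ and using $\|\psi\|=1$ gives the exact identity
\begin{align}
X[\psi]={}&\overline{(1-\|\xi\|^2)\,\partial_k\Theta}+X[\Psi]\nonumber\\
&+2\re\overline{\langle e^{\ii\Theta}\xi|\ii\partial_k\Psi\rangle}+X[\xi].
\label{eq:split}
\end{align}
We bound the four terms in turn.

Because $\Theta$ is periodic in $k$, $\overline{\partial_k\Theta}=0$.
The first term is thus $\lesssim T\overline{y^2}$.

For the second term, $\|\Psi-\Phi u\|\lesssim\varepsilon+\nu/\varepsilon$ and $\|\partial_k(\Psi-\Phi u)\|\lesssim(\varepsilon+\nu/\varepsilon)\mu$.
The matrix $\Phi^\dagger\partial_k\Phi$ has zero diagonal, since the $f_\alpha$ are real and normalized.
The product of the two components of $u$ is $\lesssim\varepsilon/s$ in modulus.
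Therefore
\[
X[\Psi]=\gamma(\tau)/N+O\bigl(\nu/\varepsilon+\varepsilon\ln(1/\varepsilon)\bigr).
\]

The third term is $\lesssim\overline{y\mu}\lesssim\max_ky$.

The fourth term is initially $\lesssim(\varepsilon+\nu/\varepsilon)^2$.
Integration by parts in $k$, with $\partial_kH=2q$, gives
\[
\frac{d}{dt}X[\xi]=2\overline{\langle\xi|q\xi\rangle}+2\re\overline{\langle\xi|\partial_kr\rangle}.
\]
By Eqs.~\eqref{eq:res} and~\eqref{eq:vel}, $X[\xi]$ changes by $\lesssim(\varepsilon T)^{1/2}\,T\overline{y^2}$ during the cycle.
By Eq.~\eqref{eq:y} this is $\lesssim(\nu/\varepsilon)^{1/2}+\varepsilon^{9/2}\nu^{-7/2}$, and for $\nu\le\varepsilon$ this last expression also bounds all the other errors.

Subtracting Eq.~\eqref{eq:split} at $t=0$ from its value at $t=T$ leaves the main term $[\gamma(2\pi)-\gamma(0)]/N=Ca$.
This proves Eq.~\eqref{eq:err}.

\end{document}
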